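\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3.2mu\sqcup}}
\newcommand{\mc}{\mathbin{\tilde{\circ}}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title[Optimal cancellation free antipode]{An optimal cancellation free antipode recursion\\ for the output feedback Hopf algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The forest formula for the antipode of the Hopf algebra of rooted circle trees is replaced by a cancellation free recursion of optimal size. It evaluates the antipode on all $N$ generators up to a given weight or degree $n$ in $O(n^2N)$ operations, and a lower bound of the same order is proved for every cancellation free scheme. If cancellations are permitted, then $O(nN\log^2 n)$ operations suffice. Hence, the fastest way to compute this antipode is not cancellation free.
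\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Closing a feedback loop around nonlinear systems given by Chen--Fliess series amounts to an inversion in the output feedback group \cite{GDE}. The coefficients of the inverse are the values of the antipode of a Fa\`a di Bruno type Hopf algebra, whose connected grading is due to L.~Foissy \cite{Foissy}. L.~Duffaut Espinosa, K.~Ebrahimi-Fard and W.S.~Gray \cite{DEG} realized this Hopf algebra on rooted circle trees and proved a cancellation free forest formula for its antipode. Their motivation was that control applications need the antipode to high order.

F.~Menous and F.~Patras \cite{MP} subsequently extended the forest formula to all right-handed polynomial Hopf algebras. K.~Ebrahimi-Fard and W.S.~Gray \cite{EG} found a recursion which generates the antipode polynomials by derivations; see \cite{DEG2} for a review. The known algorithms were compared empirically in \cite{Berlin}. They work term by term with the expanded antipode or the expanded coproduct. Even after like terms are collected, the number of terms exceeds the number of coefficients sought by a factor exponential in the order (Remark~\ref{rem:flat}). So the question remains how small a cancellation free formula can be when factoring and the reuse of subexpressions are allowed.

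This question is answered here. Fix the number $m\ge1$ of inputs, and let $N$ be the number of decorated rooted circle trees of weight at most $n+1$. A cancellation free recursion is given which evaluates the antipode on all of them in $O(n^2N)$ operations (Theorem~\ref{thm:upper}). It is then shown that every cancellation free scheme needs this many operations, up to a constant factor (Theorem~\ref{thm:lower}). The optimal size is therefore
\[
\Theta(n^2N),
\]
with constants independent of $m$. For each fixed $m$ the same holds with degree in place of weight. Finally, a scheme with cancellations is constructed which has size $O(nN\log^2n)$ (Theorem~\ref{thm:sub}). Avoiding cancellations thus costs a factor of order at least $n/\log^2n$. The exact order of the unrestricted complexity is not determined.

Several known ideas enter. The recursion starts from the analogue for Fliess operators of W.~Zhao's Burgers type equation for formal inverses \cite{Zhao}. The lower bound uses a variant of the rectangle argument of Nechiporuk, Mehlhorn and Pippenger (see \cite{JS}); the work lies in finding monomials to which it applies. The last scheme uses the Lyndon basis of the shuffle algebra, which was applied in \cite{GRBD} to the evaluation of Chen--Fliess series. It also uses the multiplication technique of \cite{Schost,HS,BHKK}.

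Notation and the model of computation are fixed in Section~\ref{sec:prelim}. The recursion is developed in Section~\ref{sec:upper}, and its optimality is proved in Section~\ref{sec:lower}. Section~\ref{sec:sub} treats schemes with cancellations and the feedback product.

\section{Preliminaries}\label{sec:prelim}

Let $X=\{x_0,x_1,\ldots,x_m\}$. A word $w\in X^*$ has length $|w|$ and contains $|w|_0$ letters $x_0$. Its $h$-th letter is $w[h]$, and the empty word is $\emptyset$. A \emph{subword} is a subsequence. The coefficient of $w$ in a series $c$ is $(c,w)$, and $w\in c$ means $(c,w)\ne0$. The shuffle product is denoted by $\sh$. For an $m$-tuple $d$ of series, $d^j_w$ stands for $(d_j,w)$.

The following facts are taken from \cite{GDE} and \cite[Section~4]{DEG}. The modified composition product $c\mc d$ is linear and continuous in $c$, and it is determined by $\emptyset\mc d=\emptyset$ and
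\begin{equation}\label{eq:mc}
(x_jc)\mc d=x_j(c\mc d)+x_0\bigl(d_j\sh(c\mc d)\bigr),\qquad d_0:=0.
\end{equation}
It acts componentwise on tuples $c$, and
\begin{equation}\label{eq:assoc}
(c\mc d)\mc e=c\mc(d\mc e+e).
\end{equation}
Being a polynomial identity, \eqref{eq:assoc} holds for coefficients in any commutative $\re$-algebra. The output feedback group consists of the $m$-tuples of real series with the product $(c,d)\mapsto d+c\mc d$. Its coordinate maps $a^i_w:c\mapsto c^i_w$ freely generate a commutative Hopf algebra with antipode $S$. This is the Hopf algebra of rooted circle trees, $a^i_w$ being the tree with root $i$ whose internal vertices spell $w$.

Put $b^i_w=-a^i_w$, and let $B$ and $P$ be the tuples with coefficients $b^i_w$ and $P^i_w:=S(a^i_w)$. Since $S$ describes the group inverse,
\begin{equation}\label{eq:fix}
P=B\mc P.
\end{equation}
An equation of this form has a unique solution, by induction on word length. The part of $c\mc d$ which is linear in $d$ is the pre-Lie product \cite{Foissy,DEG}
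\[
c\lhd d=\sum_{j=1}^m\sum_{u,v}(c,u)\,d^j_v\;u\lhd_jv,\qquad
u\lhd_jv:=\sum_{u=\eta x_j\xi}\eta x_0(\xi\sh v).
\]
By \eqref{eq:fix}, the quadratic part of $P$ in the variables $b^i_w$ is $B\lhd B$.

Weight and degree are treated together. Fix $\nu\in\{1,2\}$ and define the \emph{order} of a word by $\|w\|=|w|+(\nu-1)|w|_0$. Then $\|w\|+1$ is the weight of the tree $a^i_w$ if $\nu=1$, and its degree if $\nu=2$. Let $N$ be the number of pairs $(i,w)$ with $\|w\|\le n$. Define $\beta>0$ by $m\beta^{-1}+\beta^{-\nu}=1$, so that $\max(m,1.6)\le\beta\le m+1$.

Draw letters independently, the letter $x$ with probability $\beta^{-\|x\|}$. A word of order $k$ is a prefix of this \emph{random sequence} with probability $\beta^{-k}$. The sequence has no prefix of order $k$ only if a letter of order two follows a prefix of order $k-1$, which has probability at most $\beta^{-2}$. Therefore
\begin{equation}\label{eq:count}
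\tfrac12\beta^k\le\#\{w:\|w\|=k\}\le\beta^k,\qquad \tfrac12m\beta^n\le N\le3m\beta^n.
\end{equation}
All implied constants in this paper are absolute.

\begin{defn}
A \emph{scheme} is a finite acyclic directed graph whose sources are variables $b^i_w$ or real constants. Every other node, called a \emph{gate}, is the sum or the product of two earlier nodes. The \emph{size} is the number of gates. The scheme \emph{computes $S$ to order $n$} if each $P^i_w$ with $\|w\|\le n$ is the polynomial at some node, called an \emph{output}. It is \emph{cancellation free} if every monomial of either summand occurs in a sum gate, and every product of a monomial of one factor with a monomial of the other occurs in a product gate.
\end{defn}

A scheme with nonnegative constants is cancellation free. The forest formula of \cite{DEG}, written in the variables $b^i_w$, is of this kind.

\begin{rem}\label{rem:flat}
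Let $\nu=1$. If $|\eta|=n-1$ and $u$ is a subword of $\eta$, then $b^i_{x_1u}$ occurs in $P^i_{x_0\eta}$. Count the pairs $(u,\eta)$ by the leftmost embedding of $u$. Each position used admits $m+1$ letters, and each other position admits at least $m$. So there are at least $(2m+1)^{n-1}$ pairs. Formulas that treat the trees one at a time therefore have total length at least $m(2m+1)^{n-1}$, however their terms are grouped. The same count applies to the terms of the coproduct. In comparison, $N\le3m(m+1)^n$.
\end{rem}

\section{A cancellation free recursion for the antipode}\label{sec:upper}

\subsection{Reduction to the pre-Lie product}

First the constant terms are removed. Regard $b_\emptyset=(b^1_\emptyset,\ldots,b^m_\emptyset)$ as a tuple of constant series, and set
\[
A=B\mc b_\emptyset-b_\emptyset .
\]
Thus $A$ arises from $B$ by substituting $x_j+b^j_\emptyset x_0$ for each $x_j$, $j\ge1$, and dropping the constant term. Let $Q(t)$ be the solution of $Q=A\mc(tQ)$. Its coefficients are polynomials in $t$, and it has no constant term. The differential equation below corresponds to the one in \cite{Zhao}.

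\begin{lem}\label{lem:burgers}
One has $Q(0)=A$, $P=b_\emptyset+Q(1)$ and $\dot Q=Q\lhd Q$. The degree of $Q^i_w$ in $t$ is at most $|w|_0$.
\end{lem}

\begin{proof}
The first identity is clear. By \eqref{eq:assoc},
\[
B\mc(b_\emptyset+Q(1))=(B\mc b_\emptyset)\mc Q(1)=b_\emptyset+Q(1),
\]
which gives the second. Let $R$ solve $R=Q(t)\mc(sR)$. Again by \eqref{eq:assoc},
\[
R=\bigl(A\mc tQ(t)\bigr)\mc sR=A\mc(tR+sR),
\]
so $R=Q(t+s)$. Differentiating $Q(t+s)=Q(t)\mc(sQ(t+s))$ at $s=0$ gives the third identity. The degree bound follows by induction, since $w\in u\lhd_jv$ implies $|w|_0=|u|_0+|v|_0+1$.
\end{proof}

The sums over positions and over shuffles in a pre-Lie product can be carried out in a single pass.

\begin{lem}\label{lem:sweep}
Suppose quantities $\Pi^j_{u,v}$ are given for all $u,j,v$ such that $x_j$ occurs in $u$ and $\|u\|+\|v\|=e-\nu+1$. Then all the sums
\[
Y_w=\sum_{u,j,v}(u\lhd_jv,w)\,\Pi^j_{u,v},\qquad\|w\|=e,
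\]
can be formed with $O((e+1)^2\beta^e)$ additions.
\end{lem}

\begin{proof}
On triples of words of total order $e$ define $G(\emptyset;u,v)=0$ and, for $x\in X$,
\begin{equation}\label{eq:G}
G(\eta x;u,v)=G(\eta;xu,v)+G(\eta;u,xv)+\delta_{x,x_0}\sum_{j=1}^m\Pi^j_{\eta x_ju,\,v}.
\end{equation}
Induction on $|\eta|$, with the last letter recursion for the shuffle product, gives
\[
G(\eta;u,v)=\sum_{\eta=\eta'x_0\eta''}\ \sum_{j,u',v'}(u'\sh v',\eta'')\,\Pi^j_{\eta'x_ju'u,\,v'v}.
\]
Hence $Y_w=G(w;\emptyset,\emptyset)$. By \eqref{eq:count} there are at most $(e+1)^2\beta^e$ triples. The terms of the last sum in \eqref{eq:G} are indexed by the triples $(\eta x_j,u,v)$ of total order $e-\nu+1$, so their total number obeys the same bound.
\end{proof}

\subsection{The recursion}

Computing the polynomials $Q^i_w(t)$ in full would be wasteful. When $\|w\|$ is close to $n$, only a few of their moments are needed. For $h,k\ge0$ put
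\[
M^i_w(h,k)=\int_0^1(1-t)^ht^k\,Q^i_w(t)\,dt,\qquad
D^i_w(h,k)=\int_0^1(1-t)^ht^k\,\dot Q^i_w(t)\,dt,
\]
and let $Q^i_{w,l}$ be the coefficient of $t^l$ in $Q^i_w$.

\begin{thm}\label{thm:upper}
For nonempty $w$,
\begin{equation}\label{eq:S}
S(a^i_w)=A^i_w+D^i_w(0,0).
\end{equation}
With $u,v$ ranging over nonempty words, one has $Q^i_{w,0}=A^i_w$ and
\begin{align}
D^i_w(h,k)&=\sum_{u,j,v}(u\lhd_jv,w)
\begin{cases}
\sum_lQ^j_{v,l}\,M^i_u(h,k+l),&\|v\|\le\|u\|,\\[2pt]
\sum_lQ^i_{u,l}\,M^j_v(h,k+l),&\|v\|>\|u\|,
\end{cases}\label{eq:D}\\
(h+1)M^i_w(h,k)&=D^i_w(h+1,k)+kM^i_w(h+1,k-1)+\delta_{k,0}A^i_w,\label{eq:M}\\
(l+1)Q^i_{w,l+1}&=\sum_{u,j,v}(u\lhd_jv,w)\sum_{l'+l''=l}Q^i_{u,l'}Q^j_{v,l''}.\label{eq:Q}
\end{align}
When the outer sums are evaluated by \eqref{eq:G}, these formulas give a cancellation free scheme of size $O(n^2N)$ which computes $S$ to order $n\ge1$.
\end{thm}

\begin{proof}
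Formulas \eqref{eq:S}, \eqref{eq:D} and \eqref{eq:Q} follow from Lemma~\ref{lem:burgers}, and \eqref{eq:M} is an integration by parts. All constants are nonnegative. The scheme has three stages.

First $A$ is computed to order $n$ by making the substitution in one position of the words at a time. One position costs two operations for each triple $(i,w,j)$ such that $w$ has $x_0$ there. Replacing that $x_0$ by $x_j$ shows that there are at most $N$ such triples. The stage costs at most $2nN$.

Next the $Q^i_{w,l}$ with $\|w\|\le n/2$ are computed from \eqref{eq:Q}. For fixed $i$, $l$ and $e=\|w\|$ there are $O(n^2\beta^e)$ inner sums of $O(n)$ terms each. By Lemma~\ref{lem:sweep} the stage costs $O(n^4m\beta^{n/2})=O(N)$.

Finally, for $e=1,\ldots,n$ and $\|w\|=e$, compute $D^i_w(h,k)$ for $h+k\le2(n-e)$. Then compute $M^i_w(h,k)$ for $h+k<2(n-e)$, in order of increasing $k$. The data required by \eqref{eq:D} are available. Indeed, if $\|v\|\le\|u\|$, then $1\le\|v\|\le n/2$, $\|u\|\le e-\|v\|$ and $l\le\|v\|$, so that
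\[
h+k+l\le2(n-e)+\|v\|<2(n-\|u\|).
\]
The other case is symmetric.

Fix $i,e,h,k$. For each pair $(u,v)$ at most $\min(m,e)$ indices $j$ matter, and each inner sum in \eqref{eq:D} has at most $1+|uv|_0$ terms. The number of terms is thus at most $\sum_{u,v}(e+m|uv|_0)$. Replacing a chosen $x_0$ by a chosen $x_j$ bounds $\sum m|uv|_0$ by the number of pairs of words of one fixed total order, at most $e$, with a distinguished letter. So there are $O(e^2\beta^e)$ terms. By Lemma~\ref{lem:sweep} the last stage costs
\[
O\Bigl(m\sum_{e\le n}(n-e+1)^2e^2\beta^e\Bigr)=O(n^2N).\qedhere
\]
\end{proof}

\begin{example}
For $m=1$ the recursion gives $S(a_{x_0^2})=A_{x_0^2}+A_{x_1}A_{x_0}$, where
\[
A_{x_1}=b_{x_1},\quad A_{x_0}=b_{x_0}+b_\emptyset b_{x_1},\quad
A_{x_0^2}=(b_{x_0^2}+b_\emptyset b_{x_1x_0})+b_\emptyset(b_{x_0x_1}+b_\emptyset b_{x_1^2}).
\]
Expanding returns the six terms of the forest formula.
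\end{example}

\section{Optimality of the recursion}\label{sec:lower}

The aim of this section is the following converse. Only the quadratic terms of the antipode are used.

\begin{thm}\label{thm:lower}
There are absolute constants $\varepsilon>0$ and $n_0$ such that, for all $m\ge1$ and $n\ge n_0$, every cancellation free scheme computing $S$ to order $n$ has size at least $\varepsilon\,n^2N/m^{\nu-1}$.
\end{thm}

\subsection{A counting lemma}

Let $\K$ be a set of quadratic monomials. For each $\kappa\in\K$, let some distinct outputs in which $\kappa$ occurs be \emph{marked} for $\kappa$. Let $E$ be the number of pairs $(\kappa,f)$ with $f$ marked for $\kappa$.

\begin{lem}\label{lem:rect}
Let $s\ge1$, and assume the following.
\begin{enumerate}
\item[(A)] If each of $\kappa,\kappa'\in\K$ has $s$ marked outputs in which the other also occurs, then $\kappa=\kappa'$.
\item[(B)] If $f,f'$ are marked for $\kappa=yz$ and $\kappa'=y'z'$, respectively, where $y,z,y',z'$ are variables, and $yz,y'z',yz',y'z$ all occur in both $f$ and $f'$, then $\kappa=\kappa'$.
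\end{enumerate}
Then a cancellation free scheme with these outputs has size at least $E/(3s)$.
\end{lem}

\begin{proof}
Say that a node $g$ \emph{passes} to a gate of the form $g+g'$, and also to a gate $gg'$ if $g'$ has a nonzero constant term. All monomials of $g$ then occur in that gate. If $\kappa$ occurs in a gate, then either it occurs in a node passing to the gate, or the gate is a product and $\kappa$ is a product of linear monomials of its two factors. Fix one such explanation for each $\kappa$ and each gate containing it. Tracing back assigns to every marked pair $(\kappa,f)$ a path from a product gate to $f$. By (B), all paths starting at a given gate belong to the same $\kappa$.

Call a gate \emph{heavy} for $\kappa$ if at least $s$ paths of $\kappa$ contain it. By (A), a gate is heavy for at most one $\kappa$. The heavy gates on a path form an initial segment of it. If this segment is empty, charge the path to its first gate. If it is the whole path, charge the path to its output. Otherwise, charge it to the edge by which it leaves the segment. A gate receives fewer than $s$ charges of the first kind and at most one of the second. An edge receives fewer than $s$ charges, and there are two edges per gate.
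\end{proof}

\subsection{Runs and marked outputs}

Give $x_j$ \emph{type} $1$ if $j>m/2$, and type $0$ otherwise. In the random sequence each type has probability between $1/3$ and $2/3$. Let $\tau(u)$ be the binary word of types of $u$. The \emph{runs} of $u$ are its maximal factors of constant type, and they are written $u=u_1u_2\cdots u_{\rho(u)}$. If $u$ begins with type $1$, then $u_r$ has type $r\bmod2$. For $3\le q<\rho(u)$ and $3\le r\le\rho(u)$ put
\[
f_q(u,r)=\begin{cases}|u_{r-2}|,&r\le q,\\ |u_{q-1}|+1+|u_{q+1}|,&r=q+1,\\ |u_r|,&r>q+1.\end{cases}
\]

\begin{lem}\label{lem:runs}
Let $u$ begin with type $1$, and let $w\in u\lhd_jv$. The letter of $u$ that is replaced by $x_0$ is at the first position where $u$ and $w$ differ. Moreover, $\rho(w)\ge\rho(u)-2$. In the case of equality the replaced letter is an entire run $u_q$, with $q$ odd and $3\le q<\rho(u)$, and
\[
w\in u_1\cdots u_{q-1}x_0\prod_{r>q}(u_r\sh\mu_r),\qquad v=\prod_r\mu_r .
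\]
Here the letters of $\mu_r$ have type $r\bmod 2$, and $\mu_r=\emptyset$ for $r\le q$. If the runs of $w$ are numbered $3,\ldots,\rho(u)$, then run number $r$ has length
\begin{equation}\label{eq:len}
\ell_r(w)=f_q(u,r)+|\mu_r|.
\end{equation}
\end{lem}

\begin{proof}
The first claim holds because $v$ is inserted after the replaced letter. The replacement removes at most two runs. It removes exactly two only if the letter is an interior run of type $1$. The resulting word is a subword of $w$. A subword has at most as many runs as $w$, and if it has equally many, then its $k$-th run lies in the $k$-th run of $w$.
\end{proof}

Order words of equal length lexicographically, and let $u\vee v$ be the largest word in $u\sh v$. If $u<u'$ have equal length, then $u\vee v<u'\vee v$, as one sees by using the same positions for $u'$ as for $u$. Consequently $\vee$ is commutative, associative and strictly increasing in each argument.

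\begin{defn}
Let $y$ be a binary word of length $\ell$ with runs $y_1,\ldots,y_\Lambda$, and put $y_k=\emptyset$ for $k>\Lambda$. It is \emph{regular} if
\begin{enumerate}
\item[(i)] $\Lambda\le0.51\ell$;
\item[(ii)] every prefix of $y$ which is a subword of $y[2]\cdots y[\ell]$ has length at most $0.51\ell$;
\item[(iii)] $\sum_{k\ge1}(\min_i|y_{k+d_i}|-1)^+\le0.051\ell$ for all integers $0=d_1<\cdots<d_6$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:regular}
The types of the first $\ell$ letters of the random sequence fail to form a regular word with probability exponentially small in $\ell$, uniformly in $m$.
\end{lem}

\begin{proof}
Chernoff's bound is used for sums of variables with uniformly exponential tails, which either are martingale differences or split into boundedly many independent families. Let $y$ now be the infinite sequence of types. Consecutive types differ with probability at most $1/2$, which gives (i).

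Let $K=\lceil0.51\ell\rceil$. Put $T_0=1$, and let $T_h$ be the first position after $T_{h-1}$ that carries the type $y[h]$. Failure of (ii) implies $T_K\le\ell$. Since $T_{h-1}\ge h$, the increment $T_h-T_{h-1}$ is geometric given the first $T_{h-1}$ types. Its conditional mean is the reciprocal of the probability of the type $y[h]$. These means are bounded, independent and have expectation $2$. So $T_K$ is exponentially concentrated around $2K\ge1.02\ell$.

Given the first type, the run lengths are independent, and each exceeds $g$ with probability at most $(2/3)^g$. A summand in (iii) thus has mean at most $\sum_{g\ge1}(2/3)^{6g}=64/665$, and it shares runs with at most $30$ others. If (i) holds, it suffices to bound the first $K$ summands. Their sum has mean at most $0.0491\ell+1$. A union bound over the at most $\ell^5$ choices with $d_6<\ell$ finishes the proof.
\end{proof}

Fix an absolute constant $\ell_0$ such that these probabilities sum to at most $1/20$ over $\ell\ge\ell_0$. Call an index $r$ \emph{active} if $r\equiv5$ or $6\pmod8$, and \emph{frozen} otherwise.

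\begin{defn}\label{def:K}
Let $\K$ consist of the monomials $\kappa=b^i_ub^j_v$ such that $u$ and $v$ begin with type $1$,
\[
\|u\|+\|v\|=n-\nu+1,\qquad\|u\|>n/2,\qquad n/300\le\rho(v)\le\rho(u)/5,
\]
and every suffix of $\tau(v)$ of length at least $\ell_0$ is regular. A \emph{site} of $\kappa$ is an index $p\equiv1\pmod8$ with $9\le p\le n/300$ and
\begin{equation}\label{eq:site}
u_p=x_j,\qquad|u_{p-1}|=|u_{p+1}|=2,\qquad|u_{p-5}|=|u_{p-3}|=|u_{p+3}|=1.
\end{equation}
Its \emph{window} consists of the first $\rho(v)$ active indices after $p$. Put $\lambda_r=v_k$ if $r$ is the $k$-th index of the window, and $\lambda_r=\emptyset$ outside the window. The output \emph{marked} for $\kappa$ at $p$ is $P^i_w$, where
\[
w=u_1\cdots u_{p-1}x_0\prod_{r>p}(u_r\vee\lambda_r).
\]
\end{defn}

The window ends between $p+\rho(v)$ and $p+4\rho(v)\le\rho(u)$. Its indices alternate in parity, starting with an odd one, so each run of $v$ is merged into a run of $u$ of the same type. Hence $w\in u\lhd_jv$, $\|w\|=n$, $\rho(w)=\rho(u)-2$ and $\ell_r(w)=f_p(u,r)+|\lambda_r|$. Different sites of $\kappa$ give different words by Lemma~\ref{lem:runs}.

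\begin{lem}\label{lem:E}
For large $n$, the number $E$ of marked pairs is at least an absolute positive constant times $n^2m\beta^{n-\nu+1}$.
\end{lem}

\begin{proof}
Fix $k$ with $n/60\le k\le n/30$. By \eqref{eq:count}, at least $\beta^k/6$ words of order $k$ begin with type $1$. At most $\beta^{k-\|\xi\|}$ words of order $k$ have a given suffix $\xi$, so at most $\beta^k/20$ violate the regularity condition. A word of order $k$ has at least $k/2$ letters, and consecutive random letters differ in type with probability at least $4/9$. So all but $o(\beta^k)$ words have at least $k/5$ runs. This leaves at least $\beta^k/10$ words $v$, all with $n/300\le\rho(v)\le n/30$.

Put $k'=n-\nu+1-k$. In the same way, all but $o(\beta^{k'})$ words $u$ of order $k'$ have $\rho(u)\ge k'/5\ge n/6$. For different $p\equiv9\pmod{16}$, the conditions on lengths in \eqref{eq:site}, including $|u_p|=1$, involve disjoint sets of runs. In the random sequence they are independent given the first type, and each has probability bounded below. Hence at least $\beta^{k'}/10$ words $u$ begin with type $1$, have $\rho(u)\ge n/6$, and satisfy these conditions for a number of $p\le n/300$ proportional to $n$. Each such $p$ determines $j$. Summing over $i$, $k$, $u$ and $v$ proves the claim. All estimates are uniform in $m$.
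\end{proof}

\subsection{Compatible sites}

Let $p$ and $p'$ be sites of $\kappa=b^i_ub^j_v$ and $\kappa'=b^{i'}_{u'}b^{j'}_{v'}$, with associated data $w,\lambda$ and $w',\lambda'$. Call them \emph{compatible} if $\kappa'$ occurs in $P^i_w$ and $\kappa$ occurs in $P^{i'}_{w'}$. The first step is to show that the runs of $u$ and $u'$ are then aligned.

\begin{lem}\label{lem:align}
Let $p,p'$ be compatible, and suppose that $p\ne p'$ or $j=j'$. Then $i=i'$, $j=j'$, $\rho(u)=\rho(u')$, and $u_r=u'_r$ for $r\le\max(p,p')$. There are factorizations $v=\prod\mu_r$ and $v'=\prod\mu'_r$, the letters of $\mu_r$ and $\mu'_r$ having type $r\bmod2$, such that for all $r$
\begin{equation}\label{eq:cross}
u_r\vee\lambda_r\in u'_r\sh\mu'_r,\qquad u'_r\vee\lambda'_r\in u_r\sh\mu_r .
\end{equation}
\end{lem}

\begin{proof}
Since $\kappa'$ occurs in $P^i_w$, either $i=i'$ and $w\in u'\lhd_{j'}v'$, or $w\in v'\lhd_{i'}u'$. In the first case $\rho(u')\le\rho(w)+2=\rho(u)$. In the second case $u'$ is a subword of $w$, and $\rho(u')\le\rho(u)-2$. By symmetry $\rho(u)=\rho(u')$. So $i=i'$, $w\in u'\lhd_{j'}v'$ and $w'\in u\lhd_jv$, with equality in Lemma~\ref{lem:runs}. Let $(q',\mu')$ and $(q,\mu)$, respectively, be the data given by that lemma.

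The following observation is used twice.
\begin{quote}
$(*)$ Suppose $|\tilde u_{p\pm1}|\ge2$, $g$ is odd, and $f_g(\tilde u,r)\le f_p(u,r)$ for the frozen indices $r=p-1,p+1,p+3$. Then $g=p$ and $|\tilde u_{p\pm1}|=2$.
\end{quote}
Indeed, the three values of $f_p(u,r)$ are $1,5,1$. If $g<p$, then $f_g(\tilde u,p-1)\ge|\tilde u_{p-1}|\ge2$. If $g>p$, then $f_g(\tilde u,p+3)\ge|\tilde u_{p+1}|\ge2$. So $g=p$, and $r=p+1$ gives the rest.

Let $h$ be the position of the letter $u_p$ in $u$, and $h'$ that of $u'_{p'}$ in $u'$. By symmetry assume $h'\le h$. Let $e-1$ be the length of the longest common prefix of $u$ and $u'$.

Suppose $h'\ge e$. If $h'>e$, then $u'$ first differs from $w$ at $e$, and so does $u$ from $w'$. This gives $u[e]=x_0=u'[e]$, which is impossible. So $h'=e$. Now $w[e]\in\{u[e],x_0\}$ differs from $u'[e]$, whence $q'=p'$. For frozen $r$, \eqref{eq:len} gives
\[
f_q(u,r)\le\ell_r(w')=f_{p'}(u',r)\le\ell_r(w)=f_p(u,r),
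\]
and $q=p$ by $(*)$. If $p'<p$, then $p-3$ lies in the window of $p'$, so $\ell_{p-3}(w')\ge2$. But $q=p$ gives $\ell_{p-3}(w')=|u_{p-5}|=1$. In the same way $q'=p'$ excludes $p<p'$. Thus $q'=p'=p$, and both $h$ and $h'$ are the position of the third letter of run number $p+1$ of $w$. Then $x_j=u[e]\ne u'[e]=x_{j'}$, contrary to the hypothesis.

Therefore $h'<e$. So $u$ first differs from $w'$ at $h'$, which gives $q=p'$, $j=j'$, $u_r=u'_r$ for $r\le p'$, and the second relation in \eqref{eq:cross}. In particular, $|u'_r|\ge|u_r|$ for frozen $r$. For those $r$ one also has $f_{q'}(u',r)\le\ell_r(w)=f_p(u,r)$. By $(*)$, $q'=p$ and $|u'_{p-1}|=2$. So the letter of $u'$ replaced in forming $w$ is at position $h$. Hence $u_r=u'_r$ for $r\le p$, and the first relation in \eqref{eq:cross} follows.
\end{proof}

\begin{lem}\label{lem:first}
In the situation of Lemma~\ref{lem:align} the following hold.
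\begin{enumerate}
\item[(a)] Suppose $|u_r|=|u'_r|$ for all $r$. Then $\tau(v)=\tau(v')$, and $u_r=u'_r$ outside the window of $p$. If $r$ is the $k$-th index of this window, then $u_r=u'_r$ if and only if $v_k=v'_k$.
\item[(b)] Suppose $r_0$ is the least index with $|u_{r_0}|\ne|u'_{r_0}|$, and $|u'_{r_0}|>|u_{r_0}|$. Then $r_0$ is active. Let $\Delta_k=|u'_r|-|u_r|$, where $r$ is the $k$-th active index from $r_0$ on. One of the following holds.
\begin{enumerate}
\item[(b1)] There is a least $k$ with $|v_k|\ne|v'_k|$, and $r_0$ is the $k$-th index of the window of $p'$.
\item[(b2)] All $\Delta_k\ge0$, and $\tau(v)=\tau(v')\zeta$, where $\zeta$ consists of blocks of alternating types with lengths $\Delta_1,\Delta_2,\ldots$.
\end{enumerate}
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{eq:cross}, $|\mu'_r|=|\lambda_r|$. So $\mu'_r=v'_k$ at the $k$-th index of the window of $p$, and $\mu'_r=\emptyset$ elsewhere. Moreover, $u_r\vee\lambda_r\le u'_r\vee\mu'_r$ for all $r$. Let $U$ be the $\vee$-product of all runs of $u$ and $v$, and define $U'$ likewise. Then $U\le U'$, strictly unless all these inequalities are equalities. By symmetry $U'\le U$. So they are equalities, and strict monotonicity gives the claim.

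(b) For frozen $r$, \eqref{eq:cross} gives $|u_r|=|u'_r|$ and $\mu_r=\mu'_r=\emptyset$. So $r_0$ is active, and $r_0>p'$. One has $|\mu_r|=|\lambda'_r|+|u'_r|-|u_r|$. If $r_0$ is the $k$-th index of the window of $p'$, then the first $k-1$ runs of $v$ are as long as those of $v'$, and the $k$-th is longer. Otherwise $r_0$ lies beyond that window. Then the $\mu_r$ with $r<r_0$ spell $\tau(v')$, and the later active ones have lengths $\Delta_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemmas~\ref{lem:rect} and~\ref{lem:E}, \eqref{eq:count} and $\beta\le2m$, it suffices to verify (B) and (A) with $s=2\ell_0+6$.

\emph{Condition} (B). A product of two variables of order greater than $n/2$ occurs in no output. The hypothesis of (B) thus provides compatible sites $p,p'$ such that $b^i_ub^{j'}_{v'}$ occurs in $P^i_w$ and $b^{i'}_{u'}b^j_v$ occurs in $P^{i'}_{w'}$. As $\rho(w)<\rho(u)$, this means $w\in u\lhd_{j'}v'$. By Lemma~\ref{lem:runs} the replaced letter is $u_p$, so $j=j'$, and $u_r\vee\lambda_r\in u_r\sh\bar\mu_r$ with $v'=\prod\bar\mu_r$. Hence $|\bar\mu_r|=|\lambda_r|$ and $\lambda_r\le\bar\mu_r$. That is, $v$ and $v'$ have the same run lengths, and $v_k\le v'_k$ for all $k$. By symmetry $v=v'$. This rules out Lemma~\ref{lem:first}(b) for either order of $\kappa,\kappa'$, and (a) gives $u=u'$. So $\kappa=\kappa'$.

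\emph{Condition} (A). Now $\kappa$ and $\kappa'$ each have $s$ sites, and every one of the former is compatible with every one of the latter. A pair with $p\ne p'$ gives $j=j'$, so Lemmas~\ref{lem:align} and~\ref{lem:first} apply to all pairs.

Suppose $u$ and $u'$ have the same run lengths and $\kappa\ne\kappa'$. By Lemma~\ref{lem:first}(a) there are a least $r$ with $u_r\ne u'_r$ and a least $k$ with $v_k\ne v'_k$. The index $r$ is the $k$-th index of each of the $s$ windows of $\kappa$, which is absurd.

It remains, up to symmetry, to exclude the situation of Lemma~\ref{lem:first}(b). Alternative (b1) determines $p'$, so (b2) holds. Each of the $s$ sites of $\kappa$ satisfies
\begin{equation}\label{eq:delete}
|\lambda_r|=|u'_r|-|u_r|+|\mu'_r|\quad\text{for all }r.
\end{equation}
In particular, $r_0$ lies in each of their windows. For the largest site $p$, put $y=\tau(\prod_{r\ge r_0}\lambda_r)$. This is a suffix of $\tau(v)$, of length $\ell$ and with runs $y_1,\ldots,y_\Lambda$, say. A site $\tilde p\le p$ places a run of length $|y_{k+d}|$, where $d=(p-\tilde p)/4$, at the $k$-th active index from $r_0$ on. So \eqref{eq:delete} gives
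\begin{equation}\label{eq:cap}
\Delta_k\le|y_{k+d}|\quad(k\ge1)
\end{equation}
for $s$ distinct even numbers $d\ge0$, including $0$. Since $\Delta_1\ge1$, it follows that $\ell\ge\Lambda>2(s-1)>4\ell_0$. Thus $y$ is regular.

Let $y'$ arise from $y$ by deleting $\Delta_k$ letters from $y_k$ for each $k$. By \eqref{eq:delete}, $\tau(v')$ is $\tau(v)$ with the suffix $y$ replaced by $y'$. Together with (b2) this gives $y=y'\zeta$. As $\Delta_1\ge1$, property (ii) applies to the prefix $y'$, and
\begin{equation}\label{eq:long}
|\zeta|\ge0.49\ell>\ell_0 .
\end{equation}
So $\zeta$ is regular as well. Put $Z=\sum_k(\Delta_k-1)^+$. By \eqref{eq:cap} and (iii), $Z\le0.051\ell$. Exactly $\Lambda-|\zeta|+Z$ of the first $\Lambda$ blocks of $\zeta$ are empty, and each empty block lowers the number of runs by at most two. Property (i) for $\zeta$ and for $y$ now gives
\[
0.51|\zeta|\ge\rho(\zeta)\ge2|\zeta|-\Lambda-2Z\ge2|\zeta|-0.612\ell .
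\]
Hence $|\zeta|<0.42\ell$, contradicting \eqref{eq:long}.
\end{proof}

\section{Cancellations and the output feedback interconnection}\label{sec:sub}

It is shown next that Theorem~\ref{thm:lower} fails once subtraction is admitted. The saving comes from a change of basis.

\subsection{Computing in the Lyndon basis}

Every word is uniquely a nonincreasing product of Lyndon words. Identify it with the vector $\alpha=(\alpha_l)$ of multiplicities of its factors, and put $\omega(\alpha)=\sum_l\alpha_l$. The dual Poincar\'e--Birkhoff--Witt basis $(T_\alpha)$ has the following properties \cite[Theorems~5.1 and~5.3]{Reutenauer}. The polynomial $T_w$ is $w$ plus a combination of lexicographically smaller rearrangements of $w$. If $xv$ is a Lyndon word with $x\in X$, then $T_{xv}=xT_v$. Finally, $T_\alpha$ is the shuffle product of the $T_l^{\sh\alpha_l}/\alpha_l!$. In multi-index notation this gives
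\begin{equation}\label{eq:div}
T_\gamma\sh T_{\gamma'}=\binom{\gamma+\gamma'}{\gamma}T_{\gamma+\gamma'} .
\end{equation}
The coefficients of a series in this basis will be called its \emph{coordinates}. Let $x^{-1}$ be the left shift, $(x^{-1}f,w)=(f,xw)$. It is a derivation of the shuffle product.

Part (b) below applies evaluation and interpolation with an auxiliary variable \cite{Schost,HS}, in the form of the ranked transform of \cite{BHKK}. It is cheap here because a typical word has few Lyndon factors.

\begin{lem}\label{lem:lyndon}
Each of the following tasks can be done in $O(\beta^k\log^2(k+2))$ operations on coordinates.
\begin{enumerate}
\item[(a)] Passing in either direction between $f$ to order $k$, and $(f,\emptyset)$ together with all $x^{-1}f$ to order $k-\|x\|$.
\item[(b)] Forming $f\sh g$ to order $k$.
\end{enumerate}
\end{lem}

\begin{proof}
A Lyndon word of order $h$ has at least $h/2$ distinct conjugates, so there are at most $2\beta^h/h$ such words. The number of $\alpha\ge\gamma$ of order $e$ is at most $\beta^{e-\|\gamma\|}$. Writing $\alpha_l=\sum_{t\ge1}\mathbf 1_{\alpha_l\ge t}$ gives
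\[
\beta^{-e}\sum_{\|\alpha\|=e}\omega(\alpha)^2\le
\Bigl(\sum_{\|l\|\le e}\sum_{t\ge1}\beta^{-t\|l\|}\Bigr)^2+\sum_{\|l\|\le e}\sum_{t\ge1}(2t-1)\beta^{-t\|l\|}=O(\log^2(e+2)).
\]
With $\pi(\alpha)=\omega(\alpha)+k-\|\alpha\|$ it follows that
\begin{equation}\label{eq:moment}
\sum_{\|\alpha\|\le k}(1+\pi(\alpha))^2=O(\beta^k\log^2(k+2)).
\end{equation}

(a) For $\alpha\ne0$ one has $T_\alpha=\sum_xx(x^{-1}T_\alpha)$. By the Leibniz rule and \eqref{eq:div}, this is a combination of at most $\omega(\alpha)$ of the polynomials $xT_v$. Both families $(T_{xv})$ and $(xT_v)$ are unitriangular with respect to the words $xv$, and so is the matrix relating them. Multiplying by this matrix, or solving by substitution, costs at most two operations per nonzero entry. Now use \eqref{eq:moment}.

(b) Let $z$ be an indeterminate, and put $\hat f(\alpha)=\sum_{\gamma\le\alpha}\binom\alpha\gamma f_\gamma z^{\omega(\gamma)}$, where the $f_\gamma$ are the coordinates of $f$. As a function of $\alpha$, the product $\binom\alpha\gamma\binom\alpha{\gamma'}$ is a combination of the $\binom\alpha\delta$ with $\delta\le\gamma+\gamma'$. Its top coefficient is $\binom{\gamma+\gamma'}\gamma$. Binomial inversion and \eqref{eq:div} therefore give
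\[
(f\sh g)_\delta=[z^{\omega(\delta)}]\sum_{\alpha\le\delta}(-1)^{\omega(\delta-\alpha)}\binom\delta\alpha\hat f(\alpha)\hat g(\alpha).
\]
If $\alpha\le\delta$ and $\|\delta\|\le k$, then $\pi(\alpha)\ge\pi(\delta)\ge\omega(\delta)$. So every entry indexed by $\alpha$ may be kept modulo $z^{\pi(\alpha)+1}$. Carry out both binomial transforms one Lyndon word $l$ at a time. In the step for $l$, the entry at $\alpha$ receives $\alpha_l$ scalar multiples of lower entries. Over all steps, and including the product $\hat f(\alpha)\hat g(\alpha)$, this entry costs $O((1+\pi(\alpha))^2)$ operations. Again \eqref{eq:moment} applies.
\end{proof}

\begin{thm}\label{thm:sub}
For all $m\ge1$ and $n\ge2$ there is a scheme of size $O(nN\log^2n)$ which computes $S$ to order $n$.
\end{thm}

\begin{proof}
Suppose a series $c$ is given by its coefficients to order $k$, and a tuple $d$ by its coordinates to order $k-1$. For a word $\eta$ let $C_\eta=\bigl(\sum_w(c,\eta w)w\bigr)\mc d$. By \eqref{eq:mc},
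\begin{equation}\label{eq:comp}
C_\eta=(c,\eta)+\sum_{j=1}^mx_jC_{\eta x_j}+x_0\Bigl(C_{\eta x_0}+\sum_{j=1}^md_j\sh C_{\eta x_j}\Bigr).
\end{equation}
Compute the coordinates of $C_\eta$ to order $k-\|\eta\|$, by decreasing $\|\eta\|$. Each $\eta$ needs one application of Lemma~\ref{lem:lyndon}(a), and $m\le\beta$ shuffle products to order $k-\|\eta\|-\nu$ when that number is nonnegative. Its cost is $O(\beta^{k-\|\eta\|}\log^2(k+2))$. Since $\sum_{\|\eta\|\le k}\beta^{-\|\eta\|}\le k+1$, the coordinates of $c\mc d=C_\emptyset$ to order $k$ cost $O((k+1)\beta^k\log^2(k+2))$.

Apply this to the $m$ components of \eqref{eq:fix}, for $k=0,1,\ldots,n$ in turn. The costs grow geometrically and sum to $O(nN\log^2n)$. To return to words, apply Lemma~\ref{lem:lyndon}(a) to $\sum_wP^i_{\eta w}w$, to order $n-\|\eta\|$, by increasing $\|\eta\|$. The constant terms are the outputs $P^i_\eta$, and the same summation bounds the cost.
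\end{proof}

\subsection{The feedback product}

The closed-loop system formed by two Fliess operators with $m$ inputs and $m$ outputs has the generating series $c@d=c\mc(-d\circ c)^{-1}$ \cite{GDE}. Here the inverse is taken in the output feedback group, and $\circ$ is the cascade product. The latter obeys \eqref{eq:comp} with the terms $x_jC_{\eta x_j}$, $j\ge1$, omitted. The case $d=0$ of \eqref{eq:comp} converts coefficients into coordinates. So the proof of Theorem~\ref{thm:sub} covers each of the three operations involved. The $N$ coefficients of $c@d$ to order $n$ can thus be computed from those of $c$ and $d$ in $O(nN\log^2n)$ operations.

\begin{thebibliography}{99}

\bibitem{Berlin} L.~Berlin, \emph{Computational analysis of antipode algorithms for the output feedback Hopf algebra}, M.S. thesis, Old Dominion University, 2019.

\bibitem{BHKK} A.~Bj\"orklund, T.~Husfeldt, P.~Kaski and M.~Koivisto, \emph{Fourier meets M\"obius: fast subset convolution}, Proc. STOC 2007, 67--74.

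\bibitem{DEG} L.A.~Duffaut Espinosa, K.~Ebrahimi-Fard and W.S.~Gray, \emph{A combinatorial Hopf algebra for nonlinear output feedback control systems}, J. Algebra 453 (2016); arXiv:1406.5396.

\bibitem{DEG2} L.A.~Duffaut Espinosa, K.~Ebrahimi-Fard and W.S.~Gray, \emph{Combinatorial Hopf algebras for interconnected nonlinear input-output systems with a view towards discretization}, arXiv:1805.02954.

\bibitem{EG} K.~Ebrahimi-Fard and W.S.~Gray, \emph{Center problem, Abel equation and the Fa\`a di Bruno Hopf algebra for output feedback}, Int. Math. Res. Not. (2017); arXiv:1507.06939.

\bibitem{Foissy} L.~Foissy, \emph{The Hopf algebra of Fliess operators and its dual pre-Lie algebra}, Comm. Algebra 43 (2015).

\bibitem{GDE} W.S.~Gray, L.A.~Duffaut Espinosa and K.~Ebrahimi-Fard, \emph{Fa\`a di Bruno Hopf algebra of the output feedback group for multivariable Fliess operators}, Systems Control Lett. 74 (2014); arXiv:1406.5378.

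\bibitem{GRBD} W.S.~Gray, F.~Raza, L.~Berlin and L.A.~Duffaut Espinosa, \emph{Lyndon word transduction to improve the efficiency of computing Chen--Fliess series}, arXiv:2509.19908.

\bibitem{HS} J.~van der Hoeven and \'E.~Schost, \emph{Multi-point evaluation in higher dimensions}, Appl. Algebra Engrg. Comm. Comput. 24 (2013).

\bibitem{JS} S.~Jukna and I.~Sergeev, \emph{Complexity of linear Boolean operators}, Found. Trends Theor. Comput. Sci. 9 (2013).

\bibitem{MP} F.~Menous and F.~Patras, \emph{Right-handed Hopf algebras and the preLie forest formula}, arXiv:1511.07403.

\bibitem{Reutenauer} C.~Reutenauer, \emph{Free Lie Algebras}, Oxford University Press, 1993.

\bibitem{Schost} \'E.~Schost, \emph{Multivariate power series multiplication}, Proc. ISSAC 2005.

\bibitem{Zhao} W.~Zhao, \emph{Recurrent inversion formulas}, arXiv:math/0305162.

\end{thebibliography}

\end{document}
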